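\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcounter{step}[theorem]
\renewcommand{\thestep}{\Alph{step}}
\newenvironment{step}{\begin{trivlist}\item[]\refstepcounter{step}%
  {\bf (\thestep)\ \ }\slshape\ignorespaces}{\end{trivlist}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rg}{\operatorname{rg}}

\title{\bf Short Rainbow Circuits in Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a simple matroid of rank $n-1$ whose elements are coloured with $n$ colours, each used at least twice. McGuinness proved that if $M$ is regular, then it has a rainbow circuit of size at most $\lceil n/2\rceil$. This bound fails for binary matroids, and we find the one that replaces it. If $M$ is binary, then it has a rainbow circuit of size at most $\lfloor 2n/3\rfloor$, and this is best possible for every $n\ge 5$. We obtain the bound by finding three non-empty rainbow cycles such that each colour appears in exactly two of them or in none. The constant $2/3$ remains optimal for colour classes of size three. Over every other field, no constant less than $1$ is possible for any fixed size of the colour classes.
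\end{abstract}

\section{Introduction}

We write $[n]$ for the set $\{1,\dots,n\}$. An $\mathbf{n}${\bf -colouring} of a matroid $M$ is a map $c$ from $E(M)$ onto $[n]$. The sets $c^{-1}(i)$ are its {\bf colour classes}, and $(M,c)$ is a {\bf coloured matroid}. A subset of $E(M)$ is {\bf rainbow} if it meets each colour class at most once. The {\bf rainbow girth} $\rg(M,c)$ is the least size of a rainbow circuit. The same terms apply to the edges and cycles of a graph.

The study of rainbow girth grew out of the following conjecture from \cite{CacHag}.

\begin{conjecture}[Caccetta, H\"aggkvist]
If each vertex of a simple $n$-vertex digraph has out-degree at least $k$, then some directed cycle has length at most $\lceil n/k\rceil$.
\end{conjecture}

When each arc is coloured by its tail, the directed cycles are exactly the rainbow ones. Aharoni (see \cite{AhaDevHol}) suggested that the orientation can be forgotten.

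\begin{conjecture}[Aharoni]\label{conj-aharoni}
If a simple $n$-vertex graph has an $n$-colouring whose classes all have size at least $k$, then its rainbow girth is at most $\lceil n/k\rceil$.
\end{conjecture}

DeVos et al.\ \cite{DevEtAl} proved the case $k=2$. Hompe and Huynh \cite{HomHuy} proved the conjecture up to an additive constant depending on $k$, and Hao, Lei, Liu and Xu \cite{HaoLeiLiuXu} have since given a uniform additive bound.

A connected graph on $n$ vertices has rank $n-1$, so Conjecture \ref{conj-aharoni} raises a question about matroids. How large can the rainbow girth of a simple matroid be, if there is one more colour than the rank and no colour class is small? For $k=2$, the bound $\lceil n/2\rceil$ was proved for cographic matroids in \cite{DevEtAl} and conjectured there for regular matroids. McGuinness \cite{McG} settled that conjecture using Seymour's decomposition theorem.

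\begin{theorem}[McGuinness]
Let $M$ be a simple regular matroid of rank $n-1$, and let $c$ be an $n$-colouring of $M$ whose classes all have size at least two. Then $\rg(M,c)\le\lceil n/2\rceil$.
\end{theorem}

For binary matroids the bound is false, as was shown in \cite{DevEtAl}. The updated arXiv version of that paper announces a stronger example, due to Bai, Bowler and Huynh, with $6t+1$ colours and rainbow girth $4t$. In the other direction there is the trivial bound $n$, and we know of no earlier bound of the form $(1-\epsilon)n$.

In this paper we solve the problem for all binary matroids. A {\bf cycle} of a matroid is a union of pairwise disjoint circuits. Our main result is the following.

\begin{theorem}\label{the-main}
Let $M$ be a simple binary matroid of rank $n-1$, and let $c$ be an $n$-colouring of $M$ whose classes all have size at least two. Then there are three non-empty rainbow cycles such that each colour appears in exactly two of them or in none. In particular,
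\[
\rg(M,c)\le \left\lfloor \frac{2n}{3}\right\rfloor .
\]
More generally, for any non-negative weights on the colours, the colours of some rainbow circuit carry at most two thirds of the total weight.
\end{theorem}

For a field $\F$, let $g_{\F}(n,k)$ be the largest rainbow girth of a simple $\F$-representable matroid of rank $n-1$ with an $n$-colouring whose classes all have size at least $k$. We write $g_2(n,k)$ when $\F=\F_2$. A simple binary matroid of rank $n-1$ can have $2n$ elements only if $n\ge5$, so the next corollary covers every case with $k=2$.

\begin{corollary}\label{cor-exact}
For all $n\ge5$, we have $g_2(n,2)=\lfloor 2n/3\rfloor$.
\end{corollary}

Thus the example of Bai, Bowler and Huynh is optimal. The corollary also shows that the bound $\lceil n/2\rceil$ fails for binary matroids exactly when $n=6$ or $n\ge8$. (A remark in \cite{DevEtAl}, made without proof, includes $n=7$ among the failures. That value should be removed.)

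Our second theorem concerns larger colour classes and other fields.

\begin{theorem}\label{the-larger}
Let $k\ge2$ and $j=\lfloor\log_2k\rfloor$.
\begin{itemize}
\item[i)] If $n\ge6$, then $\lfloor 2(n-1)/3\rfloor\le g_2(n,3)\le\lfloor 2n/3\rfloor$.
\item[ii)] If $n\ge 2^{j+2}-1$, then
\[
2^j\left\lfloor\frac{n-1}{2^{j+1}-1}\right\rfloor\le g_2(n,k)\le\left\lfloor\frac{2n}3\right\rfloor .
\]
\item[iii)] If $k=k(n)$ satisfies $k/n\to\infty$ and $\log k=o(n)$, then $g_2(n,k)=(\frac12+o(1))n$.
\item[iv)] Let $\F$ be any field other than $\F_2$, and let $m=1+k+\dots+k^k$. If $n\ge m+3$, then $g_{\F}(n,k)\ge n-m$.
\end{itemize}
\end{theorem}

By ii), the factor $1/k$ in Conjecture \ref{conj-aharoni} has no counterpart for binary matroids: the constant stays above $1/2$ for every fixed $k$. By iv), $\F_2$ is the only field over which, for fixed $k$, the trivial bound can be improved by a constant factor. We do not determine the constant for binary matroids when $k\ge4$ is fixed. We expect the lower bound in ii) to be asymptotically correct.

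The paper is arranged as follows. Section \ref{sec-lower} contains the constructions. Section \ref{sec-transversal} treats very large colour classes, where a single well-chosen transversal is enough, and explains why this cannot work for $k=2$. The proof of Theorem \ref{the-main} occupies Sections \ref{sec-parity}--\ref{sec-proof} and is self-contained. We keep two vectors of each colour and consider their differences. Suitable contractions reduce the problem to the case where the differences form a circuit. In that case the chosen vectors split into two rainbow cycles in exactly one way, and a parity argument turns this into a splitting into three.

\subsection{Notation}

Our matroid terminology is that of \cite{Oxl}. We identify a represented matroid with its family of vectors. The cycles of a binary matroid are then the subsets that sum to zero, and they form a vector space under the symmetric difference $\triangle$. A {\bf transversal} of a coloured matroid is a set containing exactly one element of each colour. The {\bf girth} of a matroid is the least size of a circuit.

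We write $\langle X\rangle$ for the linear span of $X$, and $\one$ for an all-ones vector. A {\bf plane} is a $2$-dimensional linear subspace. For the basic facts on binary codes that we quote, see \cite{MacSlo}.

\section{Coloured matroids with large rainbow girth}\label{sec-lower}

All of our examples come from one construction.

\begin{lemma}\label{lem-lift}
Let $N$ be a simple $\F$-representable matroid with $h$ elements and girth $\gamma$. Let $W$ be a finite-dimensional vector space over $\F$ with at least $k$ vectors. Let $B_1,\dots,B_m$, where $m\ge0$, be disjoint finite subsets of $W$, each of size at least $k$. Suppose that their union is a simple matroid in which every transversal of $B_1,\dots,B_m$ is independent. If
\[
n=h+m \qquad\text{and}\qquad r(N)+\dim W=n-1,
\]
then $g_{\F}(n,k)\ge\gamma$.
\end{lemma}

\begin{proof}
Represent $N$ by vectors $u_1,\dots,u_h$ spanning a space $U$. Choose a finite set $A\subseteq W$ that contains $0$, spans $W$ and has size at least $k$. In $U\oplus W$, take as colour classes the $n$ sets
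\[
\{u_t\}\times A\quad(t\in[h])\qquad\text{and}\qquad\{0\}\times B_i\quad(i\in[m]).
\]
These vectors span $U\oplus W$, so they form a matroid of rank $n-1$. None of them is zero. If $(u_t,w)$ is a multiple of $(u_{t'},w')$, then $t=t'$ because $N$ is simple, and hence $w=w'$. It follows that the matroid is simple.

Let $C$ be a rainbow circuit. By the assumption on the sets $B_i$, it contains an element of the form $(u_t,w)$. Since $C$ is rainbow, its elements of this form have distinct indices $t$. Projecting the linear relation on $C$ to $U$ therefore gives a non-trivial relation among at most $|C|$ of the vectors $u_t$. Thus $|C|\ge\gamma$.
\end{proof}

\subsection{The binary examples}\label{sec-lowerbinary}

For $h\ge5$, let $\Theta_h$ be the graph formed by three internally disjoint paths with the same two ends, where the lengths of the paths sum to $h$ and are as equal as possible. The matroid $M(\Theta_h)$ is simple, has rank $h-2$ and has girth $\lfloor 2h/3\rfloor$. Applying Lemma \ref{lem-lift} with $N=M(\Theta_n)$, $W=\F_2$ and $m=0$ gives
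\begin{equation}\label{eq-lower2}
g_2(n,2)\ge\lfloor 2n/3\rfloor\qquad(n\ge5).
\end{equation}

Now let $k\ge2$ and $j=\lfloor\log_2k\rfloor$. Take $W=\F_2^{j+1}$, $m=1$ and $B_1=W\setminus\{0\}$, noting that $|B_1|\ge k$. Lemma \ref{lem-lift} applies to any simple binary matroid $N$ with $n-1$ elements whose cycle space has dimension $j+1$. Every binary linear code is the cycle space of the matroid of its parity-check matrix, so we obtain the following.

\begin{observation}\label{obs-code}
If there is a binary linear code of length $n-1$, dimension $j+1$ and minimum distance $\gamma\ge3$, then $g_2(n,k)\ge\gamma$.
\end{observation}

This gives the lower bounds in Theorem \ref{the-larger} i)--iii). For i), use the cycle space of $\Theta_{n-1}$. For ii), use the simplex code of dimension $j+1$, which has length $2^{j+1}-1$ and minimum distance $2^j$. Repeat it $\lfloor (n-1)/(2^{j+1}-1)\rfloor\ge2$ times and pad with zero coordinates. For iii), we have $j=o(n)$, and the Gilbert--Varshamov bound supplies a code with $\gamma\ge(\frac12-o(1))n$.

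\subsection{The proof of Theorem \ref{the-larger} iv)}

The idea is the one behind Thomassen's digraphs with large out-degree and no even cycle \cite{Tho}. We use a tree with arcs from each leaf back to its ancestors, as in \cite{DevMcDMohSch}.

Choose $\theta\in\F\setminus\{0,1\}$. Let $Y$ be the vertex set of the complete rooted $k$-ary tree of depth $k$, so that $|Y|=m$. Let $W=\F^Y$, with standard basis $(e_y)_{y\in Y}$. For $y\in Y$, define
\[
B_y=\begin{cases}
\{e_y-e_z : z\text{ is a child of }y\}&\text{if $y$ is not a leaf,}\\
\{e_y-\theta e_z : z\text{ is a proper ancestor of }y\}&\text{if $y$ is a leaf.}
\end{cases}
\]
Each $B_y$ has size $k$. Two of these vectors have the same support only when the support consists of a leaf and its parent, and then they are not parallel since $\theta\neq1$. So the sets $B_y$ are disjoint and their union is simple.

A transversal consists of vectors $e_y-\theta_ye_{f(y)}$ for some map $f:Y\to Y$, where $\theta_y=\theta$ if $y$ is a leaf and $\theta_y=1$ otherwise. We claim that every cycle of $f$ contains exactly one leaf. Let $y$ be a vertex of least depth on the cycle. From $y$, the cycle descends the tree to a leaf $\ell$. The vertex $f(\ell)$ is an ancestor of $\ell$ whose depth is at least that of $y$, so it lies on this descending path. Hence $f(\ell)=y$, proving the claim.

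Suppose that a linear functional $\chi$ vanishes on the transversal. Then $\chi(e_y)=\theta_y\chi(e_{f(y)})$ for all $y$. By the claim, $\chi(e_y)=\theta\chi(e_y)$ for each $y$ on a cycle of $f$, and so $\chi(e_y)=0$ for such $y$. Iterating $f$ takes every vertex to a cycle, whence $\chi=0$. Thus every transversal is a basis of $W$.

Finally, let $N$ be a circuit with $h=n-m\ge3$ elements. Then $r(N)+\dim W=n-1$, and Lemma \ref{lem-lift} gives $g_{\F}(n,k)\ge n-m$. \qed

\section{Transversals of small rank}\label{sec-transversal}

The simplest way to find a short rainbow circuit is to find a transversal that contains many cycles. This succeeds when the colour classes are very large.

\begin{lemma}\label{lem-large}
Let $s\ge1$ and $n\ge s+2$. Let $M$ be a simple binary matroid of rank $n-1$, and let $c$ be an $n$-colouring of $M$ whose classes all have size at least $2^{s+1}n$. Then $\rg(M,c)\le 2^sn/(2^{s+1}-1)$.
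\end{lemma}

\begin{proof}
Represent $M$ in $\F_2^r$, where $r=n-1$, and let $L$ be a uniformly random subspace of codimension $s$. A given non-zero vector lies in $L$ with probability
\[
p=\frac{2^{r-s}-1}{2^r-1}\ge2^{-s-1}.
\]
Two distinct non-zero vectors both lie in $L$ with probability $p(2^{r-s}-2)/(2^r-2)\le p^2$. Hence, for a colour class $A$, the variance of $|A\cap L|$ is less than its mean $p|A|$, and $p|A|\ge n$. By Chebyshev's inequality, $A\cap L$ is empty with probability less than $1/n$.

It follows that some $L$ contains a transversal $T$. As $T$ has $n$ elements and rank at most $n-1-s$, its cycle space contains a subspace of dimension $s+1$. This subspace has $2^{s+1}-1$ non-empty members, and each element of $T$ lies in at most $2^s$ of them. The smallest of them contains the required circuit.
\end{proof}

The same averaging gives the bound $2n/3$ as soon as some hyperplane contains a transversal. For classes of size at least three, such a hyperplane is provided by a theorem of Jamison \cite{Jam}. It states that, for $0<d<r$, one needs at least $2^d-1+r-d$ affine subspaces of codimension $d$, all avoiding $0$, to cover the non-zero vectors of $\F_2^r$. The functionals that equal $1$ on three given distinct non-zero vectors form either the empty set or such a subspace with $d=3$. Since $r+1<r+4$, some non-zero functional vanishes on an element of every class.

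For classes of size two, no hyperplane need contain a transversal. For example, let $n\ge5$ be odd, and give colour $i$ to the edges $\{i,i+1\}$ and $\{i,i+2\}$ of a graph on $\mathbb Z_n$. Every rainbow cycle has more than $n/2$ edges, and it follows that every transversal contains exactly one circuit. Thus the three cycles in Theorem \ref{the-main} must in general be drawn from different transversals.

\section{A parity lemma for alternating forms}\label{sec-parity}

Let $Z$ be a vector space over $\F_2$, and let $B_1,\dots,B_n$ be bilinear forms on $Z$ that are {\bf alternating}, meaning that $B_i(x,x)=0$ for all $x\in Z$. For a plane $P=\langle x,y\rangle$, the value $B_i(x,y)$ does not depend on the choice of the basis $x,y$. We say that $P$ is {\bf good} if $B_i(x,y)=1$ for all $i\in[n]$.

The next lemma is in the spirit of the Chevalley--Warning theorem. We shall use it as Smith's theorem on Hamilton cycles \cite{Tut} is used, to pass from a known solution to a second one. A related parity argument over $\F_2^2$ appears in Ulyanov's paper on Sabidussi's compatibility conjecture \cite{Uly}.

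\begin{lemma}\label{lem-parity}
If $n\ge2$ and $\dim Z=n+1$, then the number of good planes is even.
\end{lemma}

\begin{proof}
Identify $Z$ with $\F_2^{n+1}$, and let $X=(X_0,\dots,X_n)^T$ be a vector of indeterminates. Let $G_i$ be the matrix of $B_i$, and let $R(X)$ be the $n\times(n+1)$ matrix whose $i$th row is $X^TG_i$. Thus for $x,y\in Z$, the $i$th entry of $R(x)y$ is $B_i(x,y)$. Each $G_i$ is symmetric with zero diagonal, so
\begin{equation}\label{eq-kernel}
R(X)X=0
\end{equation}
holds as an identity of polynomials over $\F_2$.

\begin{step}\label{step-delta}
There is a polynomial $\Delta(X)$, zero or homogeneous of degree $n-1$, such that for each non-zero $x\in Z$, the matrix $R(x)$ has rank $n$ if and only if $\Delta(x)=1$.
\end{step}

Let $R_0,\dots,R_n$ be the columns of $R(X)$, and let $\Delta_t$ be the determinant obtained by deleting $R_t$. Each $\Delta_t$ is zero or homogeneous of degree $n$. For $s\ne t$, multiply the column $R_s$ in $\Delta_t$ by $X_s$. By \eqref{eq-kernel}, the new column equals $\sum_{u\ne s}X_uR_u$. On expanding, every term with $u\ne t$ has a repeated column and vanishes. As signs play no role in characteristic two, we obtain
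\[
X_s\Delta_t=X_t\Delta_s .
\]
In particular $X_0$ divides $X_1\Delta_0$, and so $\Delta_0=X_0\Delta$ for some polynomial $\Delta$. Taking $s=0$ now gives $\Delta_t=X_t\Delta$ for all $t$. If $x\neq 0$, then some $\Delta_t(x)$ is non-zero if and only if $\Delta(x)=1$. This proves (\ref{step-delta}).

\medskip
For non-zero $x\in Z$, let $p(x)$ be the number of good planes containing $x$.

\begin{step}\label{step-count}
For each non-zero $x\in Z$, we have $p(x)\equiv\Delta(x)\pmod2$.
\end{step}

A vector $y$ satisfies $R(x)y=\one$ if and only if $\langle x,y\rangle$ is a good plane. Each good plane containing $x$ accounts for two such vectors, namely $y$ and $y+x$. So this linear system has exactly $2p(x)$ solutions. It has $n$ equations and $n+1$ unknowns. If $R(x)$ has rank $n$, then there are exactly two solutions. If the rank is smaller, then the number of solutions is divisible by four. Thus (\ref{step-count}) follows from (\ref{step-delta}).

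\medskip
Let $q$ be the number of good planes. Each plane has three non-zero vectors, and $\Delta(0)=0$ because $n\ge2$. Hence
\[
3q=\sum_{x\ne0}p(x)\equiv\sum_{x\in\F_2^{n+1}}\Delta(x)\pmod 2 .
\]
Every monomial of $\Delta$ has degree $n-1$, so it omits one of the $n+1$ variables and sums to zero over $\F_2^{n+1}$. Therefore $q$ is even.
\end{proof}

\section{Pairs whose differences form a circuit}\label{sec-circuit}

Contraction can create loops and parallel elements, so from now on we work with vectors rather than simple matroids. A {\bf pair system} of size $n\ge1$ is a sequence of pairs $(a_1,b_1),\dots,(a_n,b_n)$ of vectors over $\F_2$ with $a_i\ne b_i$ for all $i$. A vector may be zero, and it may occur in several pairs. The {\bf rank} of the system is the dimension of the span of all its vectors. Its {\bf differences} are the non-zero vectors
\[
w_i=a_i+b_i\qquad(i\in[n]).
\]

A set $I\subseteq[n]$ is {\bf realizable} if one can choose $x_i\in\{a_i,b_i\}$ for each $i\in I$ so that $\sum_{i\in I}x_i=0$. A {\bf balanced triple} is a triple $(I_1,I_2,I_3)$ of non-empty realizable sets such that $I_1\triangle I_2\triangle I_3=\emptyset$. The last condition says that each index lies in exactly two of the sets or in none.

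\begin{lemma}\label{lem-circuit}
Consider a pair system of size $n\ge2$ and rank $n-1$. Suppose that $w_1+\dots+w_n=0$, and that this is the only non-trivial linear relation among the differences. Then the system has a balanced triple.
\end{lemma}

\begin{proof}
Let
\[
Z=\Big\{(\alpha,\beta)\in\F_2^n\times\F_2^n\ :\ \sum_{i=1}^n(\alpha_ia_i+\beta_ib_i)=0\Big\}.
\]
Then $\dim Z=2n-(n-1)=n+1$. For $i\in[n]$, define an alternating form on $Z$ by
\[
B_i\big((\alpha,\beta),(\alpha',\beta')\big)=\alpha_i\beta_i'+\beta_i\alpha_i' .
\]
Since the differences sum to zero, the vector $z_0=(\one,\one)$ belongs to $Z$.

\begin{step}\label{step-one}
Exactly one good plane contains $z_0$.
\end{step}

We have $B_i(z_0,(\alpha,\beta))=\alpha_i+\beta_i$. Hence, for $y\in Z$, the span $\langle z_0,y\rangle$ is a good plane if and only if $y=(\one+\beta,\beta)$ for some $\beta\in\F_2^n$. A vector of this form belongs to $Z$ if and only if
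\begin{equation}\label{eq-beta}
\sum_{i=1}^n\beta_iw_i=\sum_{i=1}^na_i .
\end{equation}
The differences span a space of dimension $n-1$, which is therefore the span of the whole system. So \eqref{eq-beta} has a solution $\beta$, and its only other solution is $\beta+\one$. The two corresponding vectors $y$ differ by $z_0$ and give the same plane. This proves (\ref{step-one}).

\medskip
By (\ref{step-one}) and Lemma \ref{lem-parity}, there is a good plane $P=\{0,y_1,y_2,y_3\}$ that does not contain $z_0$. For $t\in[3]$, let $z_t=y_t+z_0$. Then $z_1,z_2,z_3$ are non-zero vectors of $Z$.

For $i\in[n]$, define $\pi_i:Z\to\F_2^2$ by $\pi_i(\alpha,\beta)=(\alpha_i,\beta_i)$. The value $B_i(y_1,y_2)=1$ is the determinant of $\pi_i(y_1)$ and $\pi_i(y_2)$. Hence $\pi_i(y_1),\pi_i(y_2),\pi_i(y_3)$ are the three non-zero vectors of $\F_2^2$. Since $\pi_i(z_0)=(1,1)$, it follows that
\begin{equation}\label{eq-pattern}
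\pi_i(z_1),\ \pi_i(z_2),\ \pi_i(z_3)\quad\text{are}\quad(1,0),\ (0,1),\ (0,0)\quad\text{in some order.}
\end{equation}
Let $I_t=\{i\in[n]:\pi_i(z_t)\ne(0,0)\}$. This set is non-empty because $z_t\ne0$. By \eqref{eq-pattern}, the relation $z_t$ uses exactly one of $a_i$ and $b_i$ for each $i\in I_t$, so $I_t$ is realizable. Again by \eqref{eq-pattern}, each index lies in exactly two of $I_1,I_2,I_3$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

It remains to reduce an arbitrary pair system to the case just treated. If we contract a vector $e$ and find a balanced triple in the quotient, then each of the three relations lifts either with or without $e$. The danger is that all three require $e$. We avoid this by contracting only a vector that lies outside the span of the other differences.

\begin{theorem}\label{the-pairs}
Every pair system of size $n$ and rank at most $n-1$ has a balanced triple.
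\end{theorem}

\begin{proof}
We use induction on $n$. There is no pair system of size $1$ and rank $0$, so we may assume that $n\ge2$. Let $V$ be the span of the system.

\begin{step}\label{step-span}
We may assume that for each $i\in[n]$, both $a_i$ and $b_i$ belong to $\langle w_j:j\ne i\rangle$.
\end{step}

Suppose that $e\in\{a_i,b_i\}$ does not belong to this subspace. Then $e\ne0$, and there is a linear functional $\chi$ on $V$ with
\[
\chi(e)=1\qquad\text{and}\qquad\chi(w_j)=0\quad\text{for all }j\ne i .
\]
For $j\ne i$ we have $w_j\notin\{0,e\}$, so $a_j$ and $b_j$ have distinct images in $V/\langle e\rangle$. These images form a pair system of size $n-1$ and rank at most $n-2$. By induction, it has a balanced triple $(J_1,J_2,J_3)$, where each $J_t$ is a subset of $[n]\setminus\{i\}$.

For each $t\in[3]$, choose vectors $x_j^t\in\{a_j,b_j\}$, $j\in J_t$, whose sum $s_t$ is $0$ or $e$. Since $\chi(a_j)=\chi(b_j)$ for $j\ne i$, we have
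\[
\chi(s_t)=\sum_{j\in J_t}\chi(a_j),
\]
whichever vectors were chosen. Each $j$ lies in an even number of the sets $J_t$, and so
\[
\chi(s_1)+\chi(s_2)+\chi(s_3)=0 .
\]
Thus $s_t=e$ for exactly two values of $t$ or for none. Let $I_t=J_t\cup\{i\}$ if $s_t=e$, and let $I_t=J_t$ otherwise. Each $I_t$ is realizable, using $e$ for the index $i$. Hence $(I_1,I_2,I_3)$ is a balanced triple. This proves (\ref{step-span}).

\begin{step}\label{step-rank}
We may assume that $\dim V=n-1$.
\end{step}

If $\dim V\le n-2$, then the space of linear relations among $a_1,\dots,a_n$ contains a plane. The supports of the three non-zero vectors of this plane form a balanced triple. This proves (\ref{step-rank}).

\medskip
By (\ref{step-span}), the $n$ differences span $V$. By (\ref{step-rank}), they therefore satisfy exactly one non-trivial linear relation. By (\ref{step-span}) again, each $w_i=a_i+b_i$ lies in the span of the other differences, so this relation involves every $w_i$. The relation is thus $w_1+\dots+w_n=0$, and Lemma \ref{lem-circuit} completes the proof.
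\end{proof}

\begin{proof}[Proof of Theorem \ref{the-main}]
Represent $M$ in $\F_2^{n-1}$, and choose two elements $a_i,b_i$ of each colour $i$. They are distinct vectors because $M$ is simple, so they form a pair system of size $n$ and rank at most $n-1$. Let $(I_1,I_2,I_3)$ be a balanced triple, given by Theorem \ref{the-pairs}. A choice of vectors realizing $I_t$ is a non-empty rainbow cycle $D_t$ of $M$ whose set of colours is $I_t$. Each colour appears in exactly two of $D_1,D_2,D_3$ or in none.

For $t\in[3]$, let $C_t$ be a circuit contained in $D_t$. No colour appears in all three of these rainbow circuits. So, for any non-negative weights on the colours, their three weights sum to at most twice the total. One of them therefore has at most two thirds of the total weight. With unit weights we get $\rg(M,c)\le\lfloor 2n/3\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-exact} and Theorem \ref{the-larger}]
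The corollary follows from Theorem \ref{the-main} and \eqref{eq-lower2}. The lower bounds in Theorem \ref{the-larger} were proved in Section \ref{sec-lower}. The upper bounds in i) and ii) follow from Theorem \ref{the-main}. For the upper bound in iii), fix $s\ge1$. Since $k/n\to\infty$, Lemma \ref{lem-large} gives $g_2(n,k)\le 2^sn/(2^{s+1}-1)$ for all large $n$. Now let $s\to\infty$.
\end{proof}

The argument in \cite{McG} relies on a structure theorem of B\'erczi and Schwarcz \cite{BerSch}. That theorem implies that a simple binary matroid with $r(M)$ colours, each used at least twice, has a rainbow circuit. This fact is also contained in Theorem \ref{the-pairs}. Choose a pair from each colour class and add one more pair of distinct vectors from the span. Some member of a balanced triple avoids the added index, and it yields a rainbow circuit.

\end{document}
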